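# Sharp Global Bounds for the Euclidean Representation of Low-Rank Matrices and Oracle Posterior Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie (2021) represented low-rank matrices by Cayley coordinates and proved that coordinate distances and sine-theta distances are locally equivalent in the Frobenius norm. We prove a global equivalence in every unitarily invariant norm. The constants are optimal for the coordinates in all such norms, and for the orthonormal bases in all Schatten norms of order at least two. We also determine exactly when the representation becomes ill-conditioned. These results are applied to the Bayesian sparse spiked covariance model with rank $r$, sparsity $s$ and dimension $p$. Let $\Lambda=r\log n+\log p$. For Xie's prior, we reduce the sample size requirement from $n\gg r^3s^6\Lambda^3$ to $n\gg s\Lambda$, weaken the condition on the squared signal by a factor $s$, and improve the spectral contraction rate from $\sqrt{s\log p/n}$ to $\sqrt{s/n}$ when $s\to\infty$. Without a signal condition, the worst-case rate of this posterior is exactly $\sqrt{s\Lambda/n}$.

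## 1 Introduction

Many statistical procedures return a matrix of the same rank as the unknown target. A draw from a posterior supported on rank-$r$ matrices is one example. The Davis–Kahan theorem controls the subspace of such a matrix, but likelihood calculations need coordinates, and hence a comparison between errors in coordinates and errors in matrices.

Building on Jauch, Hoff and Dunson (2020), Xie (2021) introduced such coordinates and proved an inverse perturbation theorem and a regularity theorem for them. The inverse theorem holds in the Frobenius norm, for positive semidefinite matrices close to the reference. Teng and Li (2023) obtained a global bound for aligned orthonormal bases in unitarily invariant norms. Xie and Huang (2026) recently used a related chart for multilayer networks.

The principal application in Xie (2021) is posterior contraction in the spectral norm for sparse principal component analysis. Other contraction results for this model include Pati et al. (2014), Gao and Zhou (2015) and Xie et al. (2022). They do not give the spectral minimax rate of Cai, Ma and Wu (2015) when $r\gg\log p$. Xie reached that rate through a normal mixture approximation of the entire posterior, which requires a very large sample.

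This paper makes three improvements.

1. **Intrinsic perturbation.** We remove the neighborhood and definiteness conditions, treat all unitarily invariant norms, and find optimal constants. The bound for bases also improves the full-rank case of Teng and Li (2023).
2. **Regularity.** We show that the conditioning of the representation is governed by the product of the two largest singular values of the coordinate matrix.
3. **Posterior contraction.** We prove an oracle inequality in the spectral norm with no signal condition, together with a matching worst-case lower bound. The proof uses the regularity theorem in the nuclear norm and needs no distributional approximation.

Xie's geometric and Bayesian results appeared in journal form as Xie (2023) and Xie (2024). The latter establishes the minimax rate by the approximation argument just described. Theorem numbers and hypotheses quoted below are those of the 2021 preprint; we have not checked them against the full journal texts.

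Section 2 fixes notation, Section 3 states the geometric results, and Section 4 gives the application. Section 5 discusses what remains open, and Section 6 contains the proofs.

## 2 Preliminaries

### 2.1 Notations and definitions

The spectral, Frobenius and nuclear norms are $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The sum of the absolute values of the entries is $|\cdot|_1$. The symbol $\|\cdot\|$ denotes an arbitrary unitarily invariant norm, that is, a symmetric gauge function of the singular values padded with zeros. Thus $\|BCD\|\le\|B\|_2\|C\|\|D\|_2$. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\cdots$. The set of nonzero rows of $A$ is $\operatorname{supp}A$.

### 2.2 Euclidean representation of subspaces and low-rank matrices

Let $1\le r<p$, $q=p-r$ and $J=[I_r,0]^T\in\mathbb R^{p\times r}$. For $A\in\mathbb R^{q\times r}$ with $\|A\|_2<1$, put
$$X=\begin{bmatrix}0&-A^T\\A&0\end{bmatrix},\qquad Q=(I+A^TA)^{-1},\qquad \widetilde Q=(I+AA^T)^{-1}.$$
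The Cayley transform $2(I-X)^{-1}-I$ is an orthogonal matrix $[U,V]$ with
$$U=\begin{bmatrix}I-A^TA\\2A\end{bmatrix}Q=\begin{bmatrix}2Q-I\\2AQ\end{bmatrix},\qquad V=\begin{bmatrix}-2A^T\\I-AA^T\end{bmatrix}\widetilde Q. \tag{2.1}$$
The matrix $U$ is the orthonormal basis of its span for which $J^TU$ is symmetric positive definite. For a symmetric $r\times r$ matrix $M$, write
$$\theta=(\operatorname{vec}A,\operatorname{vech}M),\qquad \Sigma(\theta)=UMU^T.$$
We also write $\theta=(A,M)$. A subscript $0$ refers to the reference point $\theta_0$.

Let $\Theta$ be the diagonal matrix of canonical angles between the spans of $U$ and $U_0$. Then $\|\sin\Theta\|=\|V_0^TU\|=\|V^TU_0\|$. Put $a=\|A\|_2$ and $\phi=2\arctan a$, define $a_0,\phi_0$ likewise, and set
$$\kappa(a,a_0)=\frac{(1+a^2)(1+a_0^2)}{2(1-aa_0)},\qquad \tau(a,a_0)=\frac{a+a_0}{1-aa_0}=\tan\frac{\phi+\phi_0}{2}.$$
Both functions increase in $a$, so
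$$\kappa\le\frac{1+a_0^2}{1-a_0},\qquad \tau\le\frac{1+a_0}{1-a_0}. \tag{2.2}$$

## 3 Main results

### 3.1 Intrinsic perturbation theorems

The first result compares three ways to measure the distance between subspaces.

**Theorem 3.1.** *For all $A,A_0$ of spectral norm less than one and every unitarily invariant norm,*
$$\kappa^{-1}\|A-A_0\|\le\|\sin\Theta\|\le2\|A-A_0\|, \tag{3.1}$$
$$\|U_0^TU-I\|\le\tau\|\sin\Theta\|, \tag{3.2}$$
$$\|\sin\Theta\|\le\|U-U_0\|\le(1+\tau)\|\sin\Theta\|.$$
*For Schatten norms of order $k\in[2,\infty]$, including the Frobenius and spectral norms,*
$$\|U-U_0\|\le\sqrt{1+\tau^2}\,\|\sin\Theta\|. \tag{3.3}$$
*For every $p,r,a,a_0$, there is a pair attaining equality simultaneously in the left inequality of (3.1), in (3.2) and in (3.3). The constant $2$ in (3.1) cannot be lowered.*

**Remark 3.1.** Corollary 3.1 and Theorem 3.3 of Xie (2021) are local Frobenius bounds with constants of order $(1-a_0)^{-2}$. By (2.2), order $(1-a_0)^{-1}$ suffices globally.

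Teng and Li (2023, Theorem 3.1) allow any matrix $J$ for which $J^TU$ and $J^TU_0$ are positive definite. With $d=\sigma_r(J^TU)+\sigma_r(J^TU_0)$, their constant is $\sqrt2(1+2\|J\|_2/d)$. Our proof for bases applies unchanged to such $J$, with
$$\tau=(\|V^TJ\|_2+\|V_0^TJ\|_2)/d.$$
Hence even $1+\tau$ is smaller than their constant by a factor of at least $\sqrt2$.

The next theorem passes from subspaces to matrices.

**Theorem 3.2.** *Let $M,M_0$ be symmetric with $\sigma:=\sigma_r(M_0)>0$, and let $E=\Sigma(\theta)-\Sigma(\theta_0)$. In every unitarily invariant norm, $\|\sin\Theta\|\le\|E\|/\sigma$ and*
$$\|A-A_0\|\le\frac{\kappa}{\sigma}\|E\|,\qquad \|M-M_0\|\le\Big(1+\frac{2\tau\|M_0\|_2}{\sigma}\Big)\|E\|. \tag{3.4}$$
*The first constant in (3.4) is attained in the spectral norm for every $a,a_0$. In particular, for all $\theta$,*
$$\|\theta-\theta_0\|_2\le\Big[1+\frac{(2+4\|M_0\|_2)(1+a_0^2)}{\sigma(1-a_0^2)}\Big]\|E\|_F. \tag{3.5}$$

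Theorem 3.2 of Xie (2021) is (3.5) with $16\sqrt2(1+\|M_0\|_2)$ in place of $2+4\|M_0\|_2$. It also assumes that $M,M_0$ are positive definite and that $E$ is small.

### 3.2 The regularity theorem

Let $b_1\ge\dots\ge b_m$ be the singular values of $A_0$, where $m=\min(q,r)$. Set $b_2=0$ if $m=1$, and define
$$\rho=\frac{2(1-b_1b_2)}{(1+b_1^2)(1+b_2^2)},\qquad \omega=\lambda_{\max}(M_0)-\lambda_{\min}(M_0).$$
Let $D\Sigma$ be the Jacobian of $\operatorname{vec}\Sigma(\theta)$ at $\theta_0$, and let $D_A\Sigma$ be its block for $\operatorname{vec}A$. Write $\dot\Sigma$ for the derivative at $\theta_0$ in the direction $(H,N)$, with $N$ symmetric.

**Theorem 3.3.** *Let $\sigma=\sigma_r(M_0)>0$.*

*(i) We have $\sigma_{\min}(D_A\Sigma)\ge\sqrt2\,\sigma\rho$, with equality if $M_0$ is a multiple of $I$. Moreover,*
$$\frac1{2\|M_0\|_2^2\rho^2}\le\|(D\Sigma^TD\Sigma)^{-1}\|_2\le1+\frac{1+4\omega^2}{2\sigma^2\rho^2}.$$

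*(ii) The map $(H,N)\mapsto\dot\Sigma$ is a bijection onto $\{Z=Z^T:V_0^TZV_0=0\}$. With $\kappa_0=\kappa(a_0,a_0)$, every unitarily invariant norm satisfies*
$$\|H\|\le\frac{\kappa_0}{\sigma}\|\dot\Sigma\|,\qquad \|N\|\le\Big(1+\frac{2\omega\kappa_0}{\sigma}\Big)\|\dot\Sigma\|.$$

**Remark 3.2.** For $r\ge2$, Theorem 3.4 of Xie (2021) has $b_1$ in place of $b_2$, and $64\|M_0\|_2^2$ in place of $4\omega^2\le16\|M_0\|_2^2$. Its bounds therefore degenerate whenever $a_0\to1$. Part (i) shows that, when $\sigma$ and $\|M_0\|_2$ stay bounded away from zero and infinity, degeneration occurs if and only if $b_2\to1$. A similar role of two extreme singular values is known for the real polar factor (Barrlund, 1990; Mathias, 1993).

### 3.3 Extension to general rectangular matrices

**Theorem 3.4.** *Let $\Sigma(\theta)=MU^T$, where $M\in\mathbb R^{p_1\times r}$ and $\theta=(\operatorname{vec}A,\operatorname{vec}M)$. Suppose $\sigma=\sigma_r(M_0)>0$, and let $E=\Sigma(\theta)-\Sigma(\theta_0)$. Then*
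$$\|A-A_0\|\le\frac\kappa\sigma\|E\|,\qquad \|M-M_0\|\le\Big(1+\frac{\tau\|M_0\|_2}\sigma\Big)\|E\|,$$
$$\|(D\Sigma^TD\Sigma)^{-1}\|_2\le1+\frac{1+4\|M_0\|_2^2}{\sigma^2\rho^2}.$$

## 4 Application to the Bayesian sparse spiked covariance model

The rows of $Y\in\mathbb R^{n\times p}$ are independent $N(0,\Omega_0)$ vectors. Here $\Omega=I+UMU^T$ with $M\succ0$, and $r$ is known. Index the rows of $A$ by $r+1,\dots,p$, and put
$$S_0=\operatorname{supp}A_0,\qquad s=r+|S_0|,\qquad \Lambda=r\log n+\log p.$$

We use the prior $\Pi$ of Xie (2021, Section 4.1), with any fixed $\alpha>0$:

- The support size $t\in\{0,\dots,q\}$ has probability proportional to $n^{-rt}q^{-\alpha t}$. Given $t$, the support $S$ is uniform.
- The nonzero block $A_S$ has density $e^{-2|A_S|_1}\mathbf 1\{\|A_S\|_2<1\}/\gamma(t)$, where $\gamma(t)$ is the normalizing constant.
- Independently, $\operatorname{vech}M$ has density proportional to $e^{-2|\operatorname{vech}M|_1}\mathbf 1\{M\succ0\}$.

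All dimensions may depend on $n$. We assume the following.

- **B1.** $\|A_0\|_2\le\bar a<1$ and $\lambda_-I\preceq M_0\preceq\lambda_+I$, for fixed positive $\bar a,\lambda_-,\lambda_+$.
- **B2.** $p\ge n$ and $s\Lambda/n\to0$.

**Theorem 4.1.** *Assume B1 and B2. There are constants $L,K$, depending only on $\bar a,\lambda_\pm,\alpha$, with the following property. Let*
$$W=\{j\in S_0:\|A_{0j}\|_2^2<L\Lambda/n\}$$
*be the set of weak rows, and let $A_{0W}$ be the corresponding submatrix. For every $x_n\to\infty$, the posterior probability that*
$$S_0\setminus W\subset\operatorname{supp}A\subset S_0$$
*and*
$$\max\{\|\Omega-\Omega_0\|_2,\|\sin\Theta\|_2\}\le K\Big(\sqrt{\frac{s+x_n}n}+\|A_{0W}\|_2\Big)$$
*tends to one in $P_0$-probability.*

If $W$ is empty, the posterior selects exactly $S_0$. If also $s\to\infty$, we may take $x_n=s$. This case compares with the earlier theorem as follows.

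| | Xie (2021), Theorem 4.1 | Theorem 4.1 with $W=\emptyset$ |
|---|---|---|
| Sample size | $n\gg r^3s^6\Lambda^3$ | $n\gg s\Lambda$ |
| Smallest nonzero squared row norm | $\gg s\Lambda/n$ | $\ge L\Lambda/n$ |
| Spectral rate | $\sqrt{s\log p/n}$ | $\sqrt{s/n}$ |

The hypotheses of Xie's theorem imply B1, B2 and $W=\emptyset$. The faster rate is consistent with the minimax lower bound, because a signal condition excludes the least favorable parameters.

Since $\|A_{0W}\|_2^2\le Ls\Lambda/n$, Theorem 4.1 always gives the rate $\sqrt{s\Lambda/n}$. The next result shows that this worst case occurs.

**Theorem 4.2.** *Assume B2 and $\lambda_-I\preceq M_0\preceq\lambda_+I$. There are positive constants $c_0,c_1,C_*$, depending only on $\lambda_\pm,\alpha$, with the following property. If $|S_0|\ge C_*r$ and every nonzero row of $A_0$ equals $(c_0\Lambda/n)^{1/2}e_1^T$, then*
$$\Pi\big(\|\sin\Theta\|_2\ge c_1\sqrt{s\Lambda/n}\ \big|\ Y\big)\to1\quad\text{in }P_0\text{-probability}.$$

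**Remark 4.1.** Thus the order $\Lambda/n$ of the threshold cannot be lowered, and the term $\|A_{0W}\|_2$ cannot be omitted. When $r\log n\gg\log p$, this posterior does not attain the rate $\sqrt{s\log p/n}$ uniformly over sparse matrices.

## 5 Discussion

We do not claim that the constant $1+\tau$ for general norms, or the constants for $M-M_0$, are optimal. Nor do we obtain a Bernstein–von Mises theorem under B2.

Theorem 4.2 concerns this particular prior. It leaves open whether another prior attains the spectral minimax rate without a signal condition when $r\gg\log p$.

## 6 Proofs of the main results

### 6.1 Proofs for Section 3.1

**Proof of Theorem 3.1.** Put $D=A-A_0$ and $G=U_0^TU$. Multiplying out (2.1) gives
$$V_0^TU=2\widetilde Q_0(D+A_0D^TA)Q,\qquad G-I=2Q_0(A_0^TD-D^TA)Q. \tag{6.1}$$
The first identity yields
$$(1-aa_0)\|D\|\le\|D+A_0D^TA\|\le\tfrac12(1+a_0^2)(1+a^2)\|\sin\Theta\|,$$
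which is the left inequality of (3.1).

Next let $\dot U$ be the derivative at $A$ in the direction $H$. Differentiating (6.1) gives
$$\begin{aligned}\mathcal K_AH&:=V^T\dot U=2\widetilde Q(H+AH^TA)Q,\\ \Xi&:=U^T\dot U=2Q(A^TH-H^TA)Q.\end{aligned} \tag{6.2}$$
Since $\dot U=2(I-X)^{-1}\dot X(I-X)^{-1}J$ and $\|(I-X)^{-1}\|_2\le1$, we have $\|\mathcal K_AH\|_2\le2\|H\|_2$. The map $\mathcal K_A$ is self-adjoint because $\widetilde QA=AQ$. By duality, the same bound holds in the nuclear norm. It then holds in every Ky Fan norm, since
$$\|H\|_{(k)}=\min\{\|H_1\|_*+k\|H_2\|_2:H=H_1+H_2\}$$
(Bhatia, 1997, Section IV.2).

Along the segment from $A_0$ to $A$, the derivative of the projection $UU^T$ has each singular value of $\mathcal KD$ twice. The difference $UU^T-U_0U_0^T$ has each nonzero sine twice as a singular value. Integrating in the Ky Fan $2k$-norm gives $2\|\sin\Theta\|_{(k)}\le4\|D\|_{(k)}$. Fan's dominance theorem completes (3.1).

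For (3.2) we use a Sylvester equation, in the manner of Li's (1995) bound for polar factors. The matrices $C=J^TU$ and $C_0=J^TU_0$ are symmetric positive definite. Inserting the two resolutions of the identity gives
$$C=C_0G+J^TV_0V_0^TU,\qquad C_0=GC+U_0^TVV^TJ.$$
Adding these equations,
$$C_0(I-G)+(I-G)C=J^TV_0(V_0^TU)+(U_0^TV)V^TJ=:R.$$
Hence $I-G=\int_0^\infty e^{-tC_0}Re^{-tC}\,dt$. By (2.1), $\lambda_{\min}(C)=\cos\phi$ and $\|V^TJ\|_2=\sin\phi$, and likewise at $A_0$. Therefore
$$\|I-G\|\le\frac{\sin\phi+\sin\phi_0}{\cos\phi+\cos\phi_0}\|\sin\Theta\|=\tau\|\sin\Theta\|.$$

In the basis $[U_0,V_0]$, the matrix $U-U_0$ has blocks $G-I$ and $V_0^TU$. This gives the general bounds for $\|U-U_0\|$. Also,
$$(U-U_0)^T(U-U_0)=(G-I)^T(G-I)+(V_0^TU)^T(V_0^TU).$$
The triangle inequality in the Schatten norm of order $k/2$ now gives (3.3).

For sharpness, take $A=a\,uv^T$ and $A_0=-a_0uv^T$ with unit vectors $u,v$. The matrices $D$, $\sin\Theta$, $G-I$ and $U-U_0$ have rank at most one. Their largest singular values are, respectively,
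$$a+a_0,\qquad \sin(\phi+\phi_0),\qquad 1-\cos(\phi+\phi_0),\qquad 2\sin\frac{\phi+\phi_0}2.$$
These give the three equalities. Taking $a_0=0$ and $a\to0$ shows that $2$ is optimal. ∎

**Proof of Theorem 3.2.** The identity $V^TEU_0=-V^TU_0M_0$ gives the Davis–Kahan bound $\|\sin\Theta\|\le\|E\|/\sigma$. Moreover,
$$M-M_0=U^TEU+(G-I)^TM_0G+M_0(G-I).$$
Now (3.4) follows from (3.1) and (3.2). For equality, use the extremal pair above with $M=M_0=\sigma I$, so that $\|E\|_2=\sigma\|\sin\Theta\|_2$.

Finally, $\|\theta-\theta_0\|_2\le\|A-A_0\|_F+\|M-M_0\|_F$. Both bounds in (2.2) are at most $2(1+a_0^2)/(1-a_0^2)$, which proves (3.5). ∎

### 6.2 Proofs for Sections 3.2 and 3.3

**Proof of Theorem 3.3.** Evaluate (6.2) at $A_0$ and write $\mathcal K=\mathcal K_{A_0}$. The matrix $\Xi$ is skew-symmetric, and $\|\Xi\|\le2\|H\|$ because $\|A_0Q_0\|_2\le1/2$. We have
$$\dot\Sigma=V_0(\mathcal KH)M_0U_0^T+U_0M_0(\mathcal KH)^TV_0^T+U_0N'U_0^T, \tag{6.3}$$
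where $N'=N+\Xi M_0-M_0\Xi$. Shifting $M_0$ by the midpoint of its spectrum shows that $\|N-N'\|\le2\omega\|H\|$. As in the proof of (3.1), $\|H\|\le\kappa_0\|\mathcal KH\|$. These facts and (6.3) prove (ii).

For (i), we refine the diagonalization in Lemma 6.3 of Xie (2021). In singular vector bases of $A_0$, with $b_i=0$ for $i>m$,
$$(\mathcal KH)_{ij}=\frac{2(H_{ij}+b_ib_jH_{ji})}{(1+b_i^2)(1+b_j^2)},$$
where the second term is absent unless $i,j\le m$. The eigenvalues of $\mathcal K$ are therefore
$$\frac{2(1\pm b_ib_j)}{(1+b_i^2)(1+b_j^2)}\quad(i<j\le m),\qquad \frac2{1+b_i^2}\quad(i\le m).$$
The latter have multiplicity $1+|q-r|$. The minus sign never occurs with $i=j$, so the smallest eigenvalue is $\rho$.

By (6.3),
$$\|\dot\Sigma\|_F^2=2\|(\mathcal KH)M_0\|_F^2+\|N'\|_F^2.$$
Taking $N=0$ gives the bound for $D_A\Sigma$, with equality when $M_0$ is scalar. Taking $H$ to be an eigenvector for $\rho$, and choosing $N$ so that $N'=0$, gives the lower bound for the inverse.

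For the upper bound, put $x=\|N'\|_F$ and $y=\sqrt2\sigma\rho\|H\|_F$, so that $x^2+y^2\le\|\dot\Sigma\|_F^2$. By Cauchy–Schwarz,
$$\|H\|_F^2+\|\operatorname{vech}N\|_2^2\le\|H\|_F^2+(x+2\omega\|H\|_F)^2\le\Big(1+\frac{1+4\omega^2}{2\sigma^2\rho^2}\Big)(x^2+y^2).\qquad∎$$

**Proof of Theorem 3.4.** Here $EV=-M_0U_0^TV$ and $M-M_0=EU+M_0(G-I)$. Theorem 3.1 gives the first two bounds. Also,
$$\dot\Sigma=(N-M_0\Xi)U_0^T+M_0(\mathcal KH)^TV_0^T.$$
Repeat the last calculation with $x=\|N-M_0\Xi\|_F$ and $y=\sigma\rho\|H\|_F$, using $\|N\|_F\le x+2\|M_0\|_2\|H\|_F$. ∎

### 6.3 Proof of Theorem 4.1

Throughout, $n$ is sufficiently large. Constants $c,C$ and those in $O(\cdot)$ depend only on $\bar a,\lambda_\pm,\alpha$. Replacing $x_n$ by $\min(x_n,\log p)$, we may assume $x_n\le\log p$. Put
$$\varepsilon=\sqrt{(s+x_n)/n},\qquad \zeta=\sqrt{s\Lambda/n},\qquad T(S)=\{1,\dots,r\}\cup S,\qquad T_0=T(S_0).$$
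By B2, $\varepsilon\le\sqrt2\zeta\to0$, $rs=o(n)$ and $q\ge p/2$.

Let $y_j$ be the $j$th column of $Y$, and put $\widehat\Omega=Y^TY/n$ and $\Gamma=M(I+M)^{-1}$. The log likelihood ratio against $N(0,I)$ is
$$\ell(\theta)=\frac n2\big\{\operatorname{tr}(\Gamma U^T\widehat\Omega U)-\log\det(I+M)\big\}. \tag{6.4}$$
It depends only on the columns of $Y$ in $T(\operatorname{supp}A)$. Let $\nu(d\theta)=e^{\ell(\theta)}\Pi(d\theta)$, with total mass $|\nu|$. The posterior is $\nu/|\nu|$.

We use three standard Gaussian bounds (Vershynin, 2012, Section 5.4; Laurent and Massart, 2000):

- If $|T|+x\le n$, then $\|(\widehat\Omega-\Omega_0)_{TT}\|_2\le C\sqrt{(|T|+x)/n}$ with probability at least $1-2e^{-x}$.
- $P(|\chi_n^2/n-1|>t)\le2e^{-nt^2/8}$ for $0<t<1$.
- $P(\chi_r^2>2r+3x)\le e^{-x}$.

In particular, the event $\mathcal E_0=\{\|(\widehat\Omega-\Omega_0)_{T_0T_0}\|_2\le C\varepsilon\}$ has probability tending to one.

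**Prior weights.** A given support of size $t$ carries the weight
$$w(t)=\frac{n^{-rt}q^{-\alpha t}}{z_n\binom qt\gamma(t)},\qquad 1\le z_n\le2.$$
Summing a geometric series gives
$$\Pi(|\operatorname{supp}A|\ge t)\le2e^{-ct\Lambda}. \tag{6.5}$$
We also need
$$1\le\gamma(t)/\gamma(t+1)\le\big(C\sqrt{r(t+2)}\big)^r. \tag{6.6}$$
The left inequality holds because deleting a row does not increase the spectral norm and $\int e^{-2|h|_1}dh=1$.

For the right inequality, put $u=1/(t+2)$. Appending a row $h\in[-\sqrt{u/r},\sqrt{u/r}]^r$ to a matrix of norm below $1-u$ leaves the norm below one. By scaling, the $t\times r$ matrices of norm below $1-u$ have Laplace mass at least $(1-u)^{tr}\gamma(t)\ge e^{-r}\gamma(t)$. The cube of rows has mass at least $(2e^{-2}\sqrt{u/r})^r$. This proves (6.6).

**Step 1: localization.** This step follows the prior mass and testing method of Ghosal, Ghosh and van der Vaart (2000).

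Let $\theta_*=(A_*,M_0)$, where $S_*=\operatorname{supp}A_*\subset S_0$ and $\|A_*\|_2\le\bar a$. Consider the cube of side $n^{-3}$ centered at $\theta_*$ in the coordinates $(A_{S_*},\operatorname{vech}M)$. It lies in the parameter space, and its dimension is at most $r|S_*|+r^2$. All its coordinates are bounded by $C$.

On $\mathcal E_0$, formula (6.4) gives $|\ell(\theta)-\ell(\theta_*)|\le Cn\sqrt r\,n^{-5/2}\le1$ throughout the cube. Both Laplace normalizing constants are at most one, so
$$|\nu|\ge\exp\{\ell(\theta_*)-C(|S_*|\Lambda+r^2\log n)\}\quad\text{on }\mathcal E_0. \tag{6.7}$$
In particular, $|\nu|\ge e^{\ell(\theta_0)-Cs\Lambda}$. For any parameter set $\mathcal B$ and event $\mathcal E\subset\mathcal E_0$, Fubini's theorem now gives
$$E_0[\mathbf 1_{\mathcal E}\Pi(\mathcal B\mid Y)]\le e^{Cs\Lambda}\int_{\mathcal B}P_\theta(\mathcal E)\,\Pi(d\theta). \tag{6.8}$$
By (6.5), the posterior mass of $\{|\operatorname{supp}A|>K_0s\}$ vanishes for a large integer $K_0$.

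Let $\mathcal E$ be the intersection of $\mathcal E_0$ with the event that
$$\|(\widehat\Omega-\Omega_0)_{TT}\|_2\le C\zeta\quad\text{whenever }|T|\le(K_0+1)s.$$
A union bound gives $P_0(\mathcal E)\to1$.

Suppose $|\operatorname{supp}A|\le K_0s$ and $\|\Omega-\Omega_0\|_2>K_1\zeta$. There is a unit vector $v$ with at most $(K_0+1)s$ nonzero entries such that $|v^T(\Omega-\Omega_0)v|>K_1\zeta$. For large $K_1$, on $\mathcal E$,
$$\Big|\frac{v^T\widehat\Omega v}{v^T\Omega v}-1\Big|\ge\frac{|v^T(\Omega-\Omega_0)v|}{2v^T\Omega v}\ge cK_1\zeta.$$
Under $P_\theta$ the ratio on the left is $\chi_n^2/n$, so $P_\theta(\mathcal E)\le2e^{-cK_1^2s\Lambda}$. Take $K_1$ large in (6.8) and apply Theorem 3.2 in the spectral norm. For $\delta=C\zeta$ with $C\ge1$ large, the set
$$\mathcal A=\{\theta:|\operatorname{supp}A|\le K_0s,\ \|A-A_0\|_2+\|M-M_0\|_2\le\delta\}$$
then has posterior probability tending to one. On $\mathcal A$, each of $U,Q,\Gamma,\Omega$ is within $C\delta$ of its true value in the spectral norm.

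The next lemma measures the effect of adding rows.

**Lemma 6.1.** *Let $(A,M)\in\mathcal A$. Let $H$ have $\|H\|_2\le2\delta$ and row support disjoint from that of $A$, with $|T(\operatorname{supp}(A+H))|\le(K_0+1)s$. Put*
$$Z=\begin{bmatrix}0\\2HQ\end{bmatrix},\qquad v=n\operatorname{tr}(\Gamma MZ^TZ).$$
*Then $v\ge cn\|H\|_F^2$, and on $\mathcal E$,*
$$\ell(A+H,M)-\ell(A,M)=n\operatorname{tr}(Z^T\widehat\Omega U\Gamma)-\frac v2+O(n\delta\|H\|_F^2).$$

*Proof.* The bound for $v$ follows from $Q\succeq I/2$ and $\Gamma M\succeq cI$. Use primes for quantities at $A+H$. Since $A^TH=0$, we have $Q'-Q=-Q'H^THQ$. Thus $U'=U+F$, where
$$F=Z+R,\qquad R=2\begin{bmatrix}I\\A+H\end{bmatrix}(Q'-Q).$$
Here $\|R\|_*\le C\|H\|_F^2$ and $\|R\|_F\le C\delta\|H\|_F$. Disjointness gives $U^TZ=0$ and $\Omega Z=Z$. Orthonormality of $U'$ then gives $U^TR+R^TU=-F^TF$.

By (6.4), the likelihood difference equals
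$$n\operatorname{tr}(Z^T\widehat\Omega U\Gamma)+\frac n2\big\{2\operatorname{tr}(\Gamma U^T\widehat\Omega R)+\operatorname{tr}(\Gamma F^T\widehat\Omega F)\big\}.$$
Replacing $\widehat\Omega$ by $\Omega$ inside the braces changes them by $O(\delta\|H\|_F^2)$. Since $\Gamma U^T\Omega=MU^T$, the braces become
$$-\operatorname{tr}(MF^TF)+\operatorname{tr}(\Gamma F^T\Omega F)=-\operatorname{tr}\{(M-\Gamma)Z^TZ\}+O(\delta\|H\|_F^2).$$
Finally, $M-\Gamma=\Gamma M$. ∎

**Step 2: no false rows.** Write a point of $\mathcal A$ whose support is not contained in $S_0$ as $(A+H,M)$. Here $\operatorname{supp}A=S\subset S_0$, and $\operatorname{supp}H=S'$ is disjoint from $S_0$. Put $t=|S|$ and $k=|S'|\ge1$. Deleting rows does not increase the spectral norm, so $(A,M)\in\mathcal A$ and $\|H\|_2\le\delta$.

Let $\mathcal F$ be the $\sigma$-field generated by the columns of $Y$ in $T_0$. Given $\mathcal F$, the other columns are independent $N(0,I_n)$ vectors. Let $\mathcal G$ be the event that each of them has projection of squared length at most $6(r+\log p)$ on the column space of $YU_0$. Then $P_0(\mathcal G)\ge1-1/p$.

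With $z_j$ the rows of $Z$, define
$$g=\sum_{j\in S'}y_j^TYU\Gamma z_j,\qquad g_0=\sum_{j\in S'}y_j^TYU_0\Gamma_0z_j.$$
The variable $g$ is the linear term in Lemma 6.1. On $\mathcal E_0\cap\mathcal G$,
$$g_0\le\bar g:=C\sqrt{nk(r+\log p)}\,\|H\|_F.$$

Fix $\eta\in(0,1]$. Given $\mathcal F$, the variable $g-\eta g_0$ is centered Gaussian. On $\mathcal E_0$ its variance is
$$\|Y(U\Gamma-\eta U_0\Gamma_0)Z^T\|_F^2=(1-\eta)^2v+O(n\delta\|H\|_F^2),$$
because $\Gamma U^T\Omega U\Gamma=\Gamma M$. On $\mathcal E\cap\mathcal G$ we have $g\le(g-\eta g_0)+\eta\bar g$. Lemma 6.1 therefore gives
$$\begin{aligned}E_0\big[\mathbf 1_{\mathcal E\cap\mathcal G}\,e^{\ell(A+H,M)-\ell(A,M)}\mid\mathcal F\big]&\le\exp\{\eta\bar g-\eta v/2+Cn\delta\|H\|_F^2\}\\&\le\exp\{C_2\eta k(r+\log p)-c\eta n\|H\|_F^2\}.\end{aligned}$$
The last line uses $\delta\to0$, and $C_2$ does not depend on $\eta$. Choose $\eta=\min\{1,\alpha/(2C_2)\}$. The integral of the last bound over $H\in\mathbb R^{k\times r}$ is at most $\{p^{\alpha/2}(C/n)^{r/2}\}^k$.

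There are at most $\binom{q-t}k$ choices of $S'$. By (6.6), for $t+k\le K_0s$,
$$\binom{q-t}k\frac{w(t+k)}{w(t)}=\binom{t+k}k\frac{n^{-rk}q^{-\alpha k}\gamma(t)}{\gamma(t+k)}\le\big\{K_0s\,n^{-r}q^{-\alpha}(Crs)^{r/2}\big\}^k.$$

The restriction of $\nu$ to $\{\operatorname{supp}A\subset S_0\}$ is $\mathcal F$-measurable, and its mass is at most $|\nu|$. Integrate the preceding bounds against its normalization, using $e^{-2|H|_1}\le1$. This yields
$$E_0\big[\mathbf 1_{\mathcal E\cap\mathcal G}\,\Pi(\mathcal A\cap\{\operatorname{supp}A\not\subset S_0\}\mid Y)\big]\le\sum_{k\ge1}\Big\{\frac{K_0s}{n^r}\frac{p^{\alpha/2}}{q^\alpha}\Big(\frac{Crs}n\Big)^{r/2}\Big\}^k\to0.$$

**Step 3: no strong row is missed.** Take $L\ge1$ and fix $j\in S_0\setminus W$. Regard $A_{0j}$ as a column vector, and put
$$\mathcal B_j=\mathcal A\cap\{\operatorname{supp}A\subset S_0\setminus\{j\}\}.$$
We may assume $\mathcal B_j$ is nonempty, which forces $\|A_{0j}\|_2\le\delta$. The restriction of $\nu$ to $\mathcal B_j$ depends only on the columns in $T'=T_0\setminus\{j\}$.

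Regress $y_j$ on these columns, writing $y_j=Y\beta+\xi$. The vector $\beta$ is supported on $T'$ and satisfies $(\Omega_0\beta)_{T'}=(\Omega_0e_j)_{T'}$. Since $\Omega_0\succeq I$, we have $\|\beta\|_2\le C\|A_{0j}\|_2$. The residual $\xi$ is independent of those columns, and its entries are independent centered Gaussians with a common variance at most $1+\lambda_+$.

Call $\theta\in\mathcal B_j$ *good* if the projection of $\xi$ on the column space of $YU$ has squared length at most $6(1+\lambda_+)(r+\log p)$. Given the columns in $T'$, each $\theta$ fails to be good with probability at most $p^{-2}$. By Fubini's theorem and Markov's inequality, good points carry at least half of $\nu(\mathcal B_j)$ with probability at least $1-2p^{-2}$. This holds for all $j$ simultaneously with probability at least $1-2/p$.

Let $\theta$ be good, and let $h$ lie in the cube of side $1/n$ centered at $A_{0j}$. Then $\|A_{0j}\|_2/2\le\|h\|_2\le2\delta$. Put $z=2Qh$. On $\mathcal E$,
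$$\begin{aligned}U^T\widehat\Omega e_j&=U^T\widehat\Omega\beta+U^TY^T\xi/n\\&=U^T\Omega_0e_j+O\big(\delta\|h\|_2+\sqrt{\Lambda/n}\big)\\&=Mz+O\big(\delta\|h\|_2+\sqrt{\Lambda/n}\big).\end{aligned}$$
The last line uses $U^T\Omega_0e_j=2U^TU_0M_0Q_0A_{0j}$. By Lemma 6.1, inserting $h$ in row $j$ increases $\ell$ by
$$v/2+O\big(n\delta\|h\|_2^2+\sqrt{n\Lambda}\,\|h\|_2\big)\ge cn\|A_{0j}\|_2^2-C\Lambda\ge(cL-C)\Lambda.$$

By (6.6), $w(t+1)/w(t)\ge n^{-r}p^{-\alpha-1}$. The cube has volume $n^{-r}$, and $e^{-2|h|_1}\ge e^{-4r}$ on it. Integrating over $h$ and over the good points gives
$$|\nu|\ge\tfrac12\nu(\mathcal B_j)\,e^{(cL-C)\Lambda}.$$
For large $L$, it follows that $\Pi(\mathcal B_j\mid Y)\le2p^{-2}$. Summing over $j$, and using Steps 1 and 2, proves the assertion about the support.

**Step 4: spectral contraction.** We move each inaccurate parameter to one of much higher posterior density. Hoffmann, Rousseau and Schmidt-Hieber (2015) used this kind of comparison for non-intrinsic losses. Here the moves are rank-one translations, and Theorem 3.3 guarantees that a suitable one exists.

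Work on $\mathcal E_0$. Fix $S$ with $S_0\setminus W\subset S\subset S_0$, and put $T=T(S)$. Let $\theta\in\mathcal A$ have support $S$, and suppose that $E=\Omega-\Omega_0$ satisfies
$$\|E\|_2>K(\varepsilon+\|A_{0W}\|_2). \tag{6.9}$$
By Theorem 3.2,
$$\|V^TEV\|_2\le\lambda_+\|\sin\Theta\|_2^2\le C\delta\|E\|_2.$$
Since $\|E\|_2\le2\|EU\|_2+\|V^TEV\|_2$, we get $\|EU\|_2\ge\|E\|_2/4$.

The nonzero rows of $EU$ outside $T$ lie in $W$, and their block has norm at most $2\lambda_+\|A_{0W}\|_2$. Let $\Delta=(\widehat\Omega-\Omega)_{TT}$, and let $U_T$ consist of the rows of $U$ in $T$. For large $K$,
$$\|\Delta U_T\|_2\ge\|E\|_2/4-C(\varepsilon+\|A_{0W}\|_2)\ge K\varepsilon/8. \tag{6.10}$$

Now regard $(A_S,M)$ as coordinates for the model in dimension $|T|$. If $S$ is empty, the only coordinate is $M$ and $\dot\Sigma=N$. The derivative of $\ell$ in a direction $(H,N)$ is
$$\frac n2\operatorname{tr}(\Omega_{TT}^{-1}\Delta\Omega_{TT}^{-1}\dot\Sigma)=\langle\nabla_A,H\rangle+\langle\nabla_M,N\rangle,$$
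which defines the gradients $\nabla_A$ and $\nabla_M=\nabla_M^T$.

The matrix $\Omega_{TT}$ has bounded spectrum and preserves the span of $U_T$. By (6.10), there are unit vectors $x,y$, with $y$ in that span, such that
$$x^T\Omega_{TT}^{-1}\Delta\Omega_{TT}^{-1}y\ge cK\varepsilon.$$
Apply Theorem 3.3(ii) at $\theta$ in the nuclear norm. It supplies a direction with $\dot\Sigma=xy^T+yx^T$ and $\|H\|_*+\|N\|_*\le C$. By duality,
$$\max\{\|\nabla_A\|_2,\|\nabla_M\|_2\}\ge cKn\varepsilon.$$

Fix $1/4$-nets of the unit spheres in $\mathbb R^{|S|}$ and $\mathbb R^r$, of sizes at most $9^{|S|}$ and $9^r$. Let $\mathcal N$ consist of the directions $(uv^T,0)$ and $(0,\pm vv^T)$ formed from these nets. Then $|\mathcal N|\le3\cdot9^s$. The nets recover spectral norms within a factor of two, so the derivative of $\ell$ along some $d\in\mathcal N$ is at least $cKn\varepsilon$.

The segment from $\theta$ to $\theta+\varepsilon d$ stays in the parameter space. Along it, the second derivative of $\ell$ is at most $Cn$ in absolute value. To see this, use (6.4) and $\|\widehat\Omega_{TT}\|_2\le C$:

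- For $d=(uv^T,0)$, put $B=(I-X)^{-1}$. Then $\dot U=2B\dot XBJ$ and $\ddot U=4B\dot XB\dot XBJ$ have bounded nuclear norm.
- For $d=(0,\pm vv^T)$, the matrix $\ddot\Gamma$ has nuclear norm at most $2$, and the second derivative of $\log\det(I+M)$ has modulus at most $1$.

The translation changes the log prior density by at most $2\varepsilon s\le s$. For large $K$, it therefore raises the log density of $\nu$ by at least
$$(cK-C)n\varepsilon^2-s\ge4(s+x_n).$$

Partition the points under consideration according to the first such $d$. Translation preserves Lebesgue measure, so each part has $\nu$-mass at most $e^{-4(s+x_n)}\nu(\operatorname{supp}A=S)$. Summing over $d$ and $S$ bounds the total posterior mass of these points by
$$3\cdot9^se^{-4(s+x_n)}\to0.$$
This proves the bound for $\|\Omega-\Omega_0\|_2$. The bound for $\|\sin\Theta\|_2$ follows from Theorem 3.2 after enlarging $K$. ∎

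### 6.4 Proof of Theorem 4.2

Here $\|A_0\|_2^2=\|A_0\|_F^2=c_0|S_0|\Lambda/n\to0$, so B1 holds with $\bar a=1/2$. Take $\theta_*=(0,M_0)$, with covariance $\Omega_*$.

The spectra of $\Omega_0$ and $\Omega_*$ lie in $[1,1+\lambda_+]$, and $\|\Omega_0-\Omega_*\|_F\le C\|A_0\|_F$. Hence the mean and the variance of $\ell(\theta_0)-\ell(\theta_*)$ are both at most $Cn\|A_0\|_F^2=Cc_0|S_0|\Lambda$. This quantity tends to infinity. Also, $r^2\log n\le|S_0|\Lambda/C_*$.

Chebyshev's inequality and (6.7) give, with probability tending to one,
$$|\nu|\ge\exp\{\ell(\theta_0)-C(c_0+C_*^{-1})|S_0|\Lambda\}.$$
By (6.5), the prior mass of $\{|\operatorname{supp}A|\ge|S_0|/2\}$ is at most $2e^{-c|S_0|\Lambda/2}$. Choose $c_0$ small and $C_*\ge1$ large. The argument for (6.8) then shows that the posterior mass of this set tends to zero.

Outside this set, at least $|S_0|/2$ rows of $A-A_0$ equal $-(c_0\Lambda/n)^{1/2}e_1^T$. Since $|S_0|\ge s/2$,
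$$\|A-A_0\|_2^2\ge c_0s\Lambda/(4n).$$
Finally, (3.1) and (2.2) give $\|\sin\Theta\|_2\ge\|A-A_0\|_2/2$ for large $n$. ∎

## References

- Barrlund, A. (1990). Perturbation bounds on the polar decomposition. *BIT* 30, 101–113.
- Bhatia, R. (1997). *Matrix Analysis*. Springer.
- Cai, T., Ma, Z. and Wu, Y. (2015). Optimal estimation and rank detection for sparse spiked covariance matrices. *Probab. Theory Related Fields* 161.
- Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. *Ann. Statist.* 43, 785–818.
- Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28.
- Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. *Ann. Statist.* 43.
- Jauch, M., Hoff, P. D. and Dunson, D. B. (2020). Random orthogonal matrices and the Cayley transform. *Bernoulli* 26.
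- Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.
- Li, R.-C. (1995). New perturbation bounds for the unitary polar factor. *SIAM J. Matrix Anal. Appl.* 16.
- Mathias, R. (1993). Perturbation bounds for the polar decomposition. *SIAM J. Matrix Anal. Appl.* 14.
- Pati, D., Bhattacharya, A., Pillai, N. S. and Dunson, D. (2014). Posterior contraction in sparse Bayesian factor models for massive covariance matrices. *Ann. Statist.* 42, 1102–1130.
- Teng, Z. and Li, R.-C. (2023). Variations of orthonormal basis matrices of subspaces. arXiv:2304.00304.
- Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*. Cambridge University Press.
- Xie, F. (2021). Euclidean representation of low-rank matrices and its statistical applications. arXiv:2103.04220.
- Xie, F. (2023). Euclidean representation of low-rank matrices and its geometric properties. *SIAM J. Matrix Anal. Appl.* 44.
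- Xie, F. (2024). Spectral norm posterior contraction in Bayesian sparse spiked covariance matrix model. *Electron. J. Stat.* 18, 5198–5257.
- Xie, F., Cape, J., Priebe, C. E. and Xu, Y. (2022). Bayesian sparse spiked covariance model with a continuous matrix shrinkage prior. *Bayesian Anal.* 17.
- Xie, F. and Huang, H.-H. (2026). Subspace inference for multilayer latent space networks: intrinsic geometry and one-step estimator. arXiv:2611.26985.
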